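# Partitioning twin-free graphs into two locating-dominating sets

Claude

*Autonomous unpublished manuscript*

## Abstract

We show that the vertex set of every finite twin-free graph without isolated vertices can be partitioned into two locating-dominating sets. This answers, in a strong form, a question of Bousquet, Chuet, Falgas-Ravry, Jacques and Morelle. The result extends to symmetric matrices over any field, and the partition can be chosen among the cuts of maximum rank. The proof combines the matroid parity theorem of Lovász with the forest of determined pairs, which Fiala, Hubička and Long used to describe gaps in the full homomorphism order.

**Key words:** locating-dominating set; twin-free graph; point-determining graph; cut-rank; matroid parity

## 1 Introduction

Let $G=(V,E)$ be a finite simple graph and let $N(v)$ denote the neighbourhood of a vertex $v$. A set $A\subseteq V$ is *dominating* if the sets $N(v)\cap A$, $v\in V\setminus A$, are non-empty. It is *locating* if they are pairwise distinct. Sets with both properties, introduced by Slater [14], are called *locating-dominating*. Two distinct vertices $u,v$ are *twins* if $N(u)\setminus\{v\}=N(v)\setminus\{u\}$, and a graph without twins is *twin-free*.

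By a classical observation of Ore [12], the vertex set of a graph without isolated vertices can be partitioned into two dominating sets. Garijo, González and Márquez [9] conjectured that a numerical consequence of this fact carries over to location. In the formulation of [7], every twin-free graph of order $n$ without isolated vertices should have a locating-dominating set of size at most $n/2$. Foucaud, Henning, Löwenstein and Sasse [7] proved the bound $2n/3$, and Bousquet, Chuet, Falgas-Ravry, Jacques and Morelle [3] improved it to $\lceil 5n/8\rceil$.

The authors of [3] asked whether the partition itself carries over: can the vertex set of such a graph always be partitioned into two locating sets? Foucaud, Maniya, Paul and Pradhan [8] found partitions into two locating-dominating sets for distance-hereditary, maximal outerplanar, split and co-bipartite graphs. For general graphs without isolated vertices, a partition into one dominating and one locating-dominating set is given in [4]. To our knowledge, the question has remained open in general. We prove:

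**Theorem 1.1.** *The vertex set of every finite twin-free graph without isolated vertices can be partitioned into two locating-dominating sets.*

This is the special case, for the adjacency matrix, of a statement about symmetric matrices. We write $M[A,B]$ for the submatrix of $M$ with rows in $A$ and columns in $B$.

**Theorem 1.2.** *Let $M$ be a symmetric matrix over a field, indexed by a finite set $V$. Assume that*

1. *for every $u\in V$ there is $z\neq u$ with $M_{zu}\neq0$, and*
2. *for all distinct $u,v\in V$ there is $z\notin\{u,v\}$ with $M_{zu}\neq M_{zv}$.*

*Then there is a partition $V=A\cup B$ such that the rows of $M[A,B]$ are non-zero and pairwise distinct, and so are its columns. Moreover, the partition can be chosen among those which maximise the rank of $M[A,B]$.*

The central idea comes from the study of gaps in the full homomorphism order by Fiala, Hubička and Long ([6], and Chapter 2 of [10]). Following Sumner [15] and Feder and Hell [5], they consider pairs of vertices *determined* by a single vertex, that is, distinguished by it and by no other. They arrange these pairs into a forest, as in Bondy's theorem [1]. They then repeatedly exchange a vertex for a near twin, which does not change the induced subgraph, and show that this walk can neither stop nor close up. We run such a walk on bipartitions, where the exchanges preserve the matrix of the cut. The walk moves along the forest and never turns back.

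This argument needs the cut to have just one linear dependency. We reduce to that case by the matroid parity theorem of Lovász [11], which is the only external result in the proof of Theorem 1.2. Our linear formalism is that of Bouchet's isotropic systems [2]. Moving one of two undistinguished vertices across an extremal bipartition is also the basic step in [3].

In Section 2 we restate the problem in linear terms. Section 3 contains the forest argument. In Section 4 we describe the cuts of maximum rank, and in Section 5 we prove Theorem 1.2. Section 6 gives applications.

## 2 Locating sets in linear terms

Let $M$ be a symmetric matrix over a field $\mathbb F$, indexed by $V$. We call the elements of $V$ vertices and denote the unit vectors of $\mathbb F^V$ by $e_i$. To treat domination and location together, we use an extra symbol $\infty$ and put $e_\infty=0$ and $M_{i\infty}=M_{\infty i}=0$.

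The *value* of $y\in\mathbb F^V$ at a vertex $i$ is the pair
$$y[i]=\bigl(y_i,(My)_i\bigr)\in\mathbb F^2 .$$
The *reach* of $y$ is the set $S(y)=\{i\in V: y[i]\ne(0,0)\}$. We say that $y$ *vanishes* at the vertices outside its reach. A vertex $z$ is a *witness* of $y$ if $y_z=0$ and $(My)_z\neq 0$.

A vector is *short* if it is a non-zero multiple of $e_u-e_v$ for distinct $u,v\in V\cup\{\infty\}$. The pair $\{u,v\}$ is uniquely determined by the vector. The reach of this vector consists of $\{u,v\}\setminus\{\infty\}$ and its witnesses, which are the vertices $z\notin\{u,v\}$ with $M_{zu}\ne M_{zv}$. This immediately gives:

**Observation 2.1.** *The assumptions of Theorem 1.2 say that every short vector has a witness. The rows and the columns of $M[A,B]$ are as required if and only if no short vector has its reach contained in $A$ or in $B$.*

Since $M$ is symmetric, all $y,y'\in\mathbb F^V$ satisfy
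$$\sum_{i\in V}\det\bigl(y[i],y'[i]\bigr)=y^{T}My'-y'^{T}My=0. \tag{1}$$

Let $\ell_i$ be the subspace spanned by $e_i$ and the $i$-th row of $M$. For $A\subseteq V$ put $\ell(A)=\sum_{i\in A}\ell_i$. Thus $y$ vanishes on $A$ if and only if $y$ is orthogonal to $\ell(A)$ under the standard bilinear form. The *cut-rank* of $A$ is
$$\rho(A)=\operatorname{rank}M[A,V\setminus A]=\dim\ell(A)-|A| .$$
By symmetry, $\rho(A)=\rho(V\setminus A)$.

A set $I\subseteq V$ is *independent* if $\dim\ell(I)=2|I|$, that is, if $\rho(I)=|I|$. A row basis of $M[A,V\setminus A]$ is an independent subset of $A$ of size $\rho(A)$. Hence the maximum cut-rank equals the maximum size of an independent set. We denote this number by $\nu$ and call $A$ *optimal* if $\rho(A)=\nu$. The complement of an optimal set is optimal.

**Lemma 2.2.** *Let $A$ be optimal, let $y$ vanish on $A$, and let $i\in S(y)$. Then $A\cup\{i\}$ is optimal, and there is $y'$ with $S(y')\subseteq A\cup\{i\}$ and $y'[i]=y[i]$.*

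*Proof.* Since $\ell_i\not\subseteq\ell(A)$, we have $\rho(A\cup\{i\})\ge\rho(A)$, so $A\cup\{i\}$ is optimal. Put $B=V\setminus A$. Both $B$ and $B\setminus\{i\}$ are optimal, so $\dim\ell(B\setminus\{i\})<\dim\ell(B)$. Thus some $y'$ vanishes on $B\setminus\{i\}$ but not at $i$. The reaches of $y$ and $y'$ meet exactly in $i$. By (1), the values $y[i]$ and $y'[i]$ are proportional, and we rescale $y'$. □

## 3 The forest of determined pairs

Lemma 2.2 suggests the following way to get rid of a short vector whose reach lies on one side of a cut. Move a vertex of the reach to the other side. This creates a new vector on that side. If the new vector is short again, repeat. In this section we show that, as long as the vector is unique, some sequence of moves leads out of this situation.

Here $M$ is any symmetric matrix indexed by a finite set $W$. Fix $U\subseteq W\cup\{\infty\}$, and let $L$ be the span of the vectors $e_s-e_t$ with $s,t\in U$. For $i\in P\subseteq W$ put
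$$P^i=(W\setminus P)\cup\{i\},$$
and note that $(P^i)^i=P$.

A *trap* is a non-empty family $\mathcal T$ of subsets of $W$ such that every $P\in\mathcal T$ has the following properties.

* **(T1)** The vectors of $L$ with reach contained in $P$ are exactly the multiples of one vector $y_P=e_u-e_v$, where $u,v\in U$ are distinct.
* **(T2)** The vector $y_P$ has a witness.
* **(T3)** For every $i\in S(y_P)$ we have $P^i\in\mathcal T$, and $y_{P^i}[i]$ is a non-zero multiple of $y_P[i]$.

**Proposition 3.1.** *Traps do not exist.*

Assume to the contrary that $\mathcal T$ is a trap. Let $P\in\mathcal T$ and $Q=W\setminus P$. We call $\{u,v\}$ from (T1) the *pair* of $P$, and we denote the set of witnesses of $y_P$ by $Z(P)$. Property (T3) has three immediate consequences.

* If $u\neq\infty$ is in the pair of $P$, then the pair of $P^u$ is $\{u,u^*\}$ for some $u^*\in Q\cup\{\infty\}$. We call $u^*$ the *partner* of $u$ in $P$. The partner of $\infty$ is defined to be $\infty$.
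* If $z\in Z(P)$, then the pair of $P^z$ lies in $Q\cup\{\infty\}$, and $z\in Z(P^z)$.
* No non-zero vector of $L$ has its reach contained in $Q$. Indeed, for $i\in S(y_P)$ such a vector would be a multiple of $y_{P^i}$ vanishing at $i$.

Let $\{u,v\}$ be the pair of $P$, with $u\ne\infty$. We define a graph $F(P)$ on the set $(Q\cup\{\infty\})\cap U$. Two elements $s,t$ are adjacent if there is exactly one $z\in P\setminus\{u\}$ with $M_{zs}\neq M_{zt}$. This $z$ *determines* $s$ and $t$, and we use it as the label of the edge.

Since $y_P$ vanishes on $Q$, the rows $u$ and $v$ of $M$ agree on $Q$. So if $v\neq\infty$, interchanging the roles of $u$ and $v$ gives the same graph, with the label $v$ renamed to $u$. For $z\in Z(P)$, the pair of $P^z$ is an edge of $F(P)$ with label $z$.

**Lemma 3.2.** *The graph $F(P)$ is a forest. The pairs of the sets $P^z$, $z\in Z(P)$, are the edges of a path which joins $u^*$ to $v^*$ and has at least one edge.*

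We call this path the *spine* of $P$.

*Proof.* Suppose that two distinct edges $st$ and $s't'$ have the same label. For a suitable $\lambda$, the non-zero vector $y=(e_s-e_t)-\lambda(e_{s'}-e_{t'})\in L$ vanishes on $P\setminus\{u\}$. All non-zero coordinates of $y$ are in $Q$, where the rows $u$ and $v$ agree. Hence $(My)_u=(My)_v=0$, and $S(y)\subseteq Q$. This is impossible.

The labels are therefore pairwise distinct. If $z$ were the label of an edge on a cycle, then $M_{zs}$ would change exactly once as $s$ goes around the cycle. Thus $F(P)$ is a forest.

For $i\in S(y_P)$ choose $\lambda_i\ne0$ with $\lambda_i y_{P^i}[i]=y_P[i]$. The vector $y_{P^i}$ vanishes on $P\setminus\{i\}$. Consequently $y_P-\sum_i\lambda_iy_{P^i}$ vanishes on $P$, and so it is zero. Write $y_P=e_u-e_v$. The term of $u$ in the sum is $e_u-e_{u^*}$. The term of $v$ is $e_{v^*}-e_v$; for $v=\infty$ this term is absent and the expression equals zero. We obtain
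$$\sum_{z\in Z(P)}\lambda_z\,y_{P^z}=e_{u^*}-e_{v^*}.$$
The vectors $e_s-e_t$ of the edges of a forest are linearly independent. Their span contains $e_{u^*}-e_{v^*}$ only if $u^*$ and $v^*$ lie in the same tree, and then the expression uses exactly the edges of the path between them. Finally, $Z(P)\ne\emptyset$ by (T2). □

The next lemma exchanges a vertex for its partner. The forest stays the same, and the new spine continues the old one.

**Lemma 3.3.** *Let $u\ne\infty$ be in the pair of $P$, and assume that its partner $w$ is not $\infty$. Put*
$$P'=(P^u)^w=(P\setminus\{u\})\cup\{w\}.$$
*Then $P'\in\mathcal T$, the vertex $w$ is in the pair of $P'$, and its partner in $P'$ is $u$. Renaming $w$ to $u$ is an isomorphism $F(P)\to F(P')$. It maps the edge of the spine of $P$ incident with $w$ to an edge outside the spine of $P'$.*

*Proof.* The first assertions follow from (T3) and $(P')^w=P^u$. Label both forests by the set $P\setminus\{u\}=P'\setminus\{w\}$. The vector $e_w-e_u$ is a multiple of $y_{P^u}$, so it vanishes on this set. Renaming $w$ to $u$ is therefore an isomorphism preserving the labels.

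Let $\{u,v\}$ be the pair of $P$ and $\{w,x\}$ the pair of $P'$. Let $z\in Z(P)$ be the label of the spine edge of $P$ at $w$. It remains to prove that $e_w-e_x$ vanishes at $z$.

Put $R=P^z$. The pair of $R$ contains $w$; let $t$ be the partner of $w$ in $R$. Then
$$S(e_w-e_t)\subseteq R^w=(P\setminus\{z\})\cup\{w\}. \tag{2}$$
We will show that $x=t$, which finishes the proof by (2).

The spine of $R$ has $t$ as an end. It also contains the edge $uv$, because $z\in Z(R)$ and $R^z=P$. Thus $e_u-e_t$ is a linear combination of the vectors $y_{R^j}$, $j\in Z(R)$. All of them vanish at $w$, since $w\in R\setminus Z(R)$. Hence
$$(e_w-e_t)[w]=(e_w-e_u)[w]=(e_w-e_x)[w].$$
The second equality is (T3) for $P^u$, as both values have first coordinate $1$.

Both $e_w-e_t$ and $e_w-e_x$ have their reach in $P\cup\{w\}$. Their difference $e_x-e_t$ therefore has its reach in $P$. If $x\neq t$, then (T1) gives $\{x,t\}=\{u,v\}$. As $x\in P'\cup\{\infty\}$, we have $x\ne u$, and so $t=u$. But then, by (2), the reach of $e_w-e_u$ is contained in $R^w\cap P^u=\{u,w\}$. This contradicts (T2) for $P^u$. □

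*Proof of Proposition 3.1.* Consider all triples $(P,u,\pi)$ such that:

1. $P\in\mathcal T$, and $u\neq\infty$ is in the pair of $P$;
2. $\pi$ is a path in $F(P)$ ending at $u^*$, whose last edge belongs to the spine of $P$;
3. if $\infty$ occurs in the pair of some member of $\mathcal T$, then $\pi$ starts at $\infty$.

Such a triple exists: take a spine, choosing a member whose pair contains $\infty$ if there is one. Fix a triple with $\pi$ as long as possible.

The end $w=u^*$ of $\pi$ is not $\infty$. Otherwise $\infty$ would occur in the pair of $P^u$, and $\pi$ would both start and end at $\infty$.

Take $P'$ from Lemma 3.3, with pair $\{w,x\}$. The image of $\pi$ in $F(P')$ has the same start as $\pi$ and ends at $u$. The spine of $P'$ leads from $u$ to the partner $x^*$ of $x$ in $P'$, and it does not use the last edge of this image. Since $F(P')$ is a forest, their concatenation is a path $\pi'$, which is longer than $\pi$.

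If $x=\infty$, then $\pi'$ starts at $\infty$ and ends at $x^*=\infty$, which is impossible. So $x\neq\infty$, and the triple $(P',x,\pi')$ contradicts the choice of $\pi$. □

## 4 Cuts of maximum rank

We return to the matrix $M$ indexed by $V$. We use the following theorem; see also [13, Chapter 43].

**Theorem 4.1** (Lovász [11]). *Let $(\ell_i)_{i\in V}$ be a finite family of subspaces of dimension at most two in a vector space. The maximum size of a set $I\subseteq V$ with $\dim\ell(I)=2|I|$ equals the minimum of*
$$\dim K+\sum_{W\in\mathcal W}\left\lfloor\frac{\dim(K+\ell(W))-\dim K}{2}\right\rfloor \tag{3}$$
*over all subspaces $K$ and all partitions $\mathcal W$ of $V$.*

The theorem is usually stated for subspaces of dimension exactly two. Smaller subspaces can be added as singleton parts without changing either side.

Fix $K\subseteq\mathbb F^V$ and $\mathcal W$ for which (3) equals $\nu$. Choose them with $\dim K$ as large as possible and, subject to this, with as many parts as possible. Put
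$$r(X)=\dim(K+\ell(X))-\dim K,\qquad k(W)=\lfloor r(W)/2\rfloor .$$
A *frame* of a part $W$ is a set $X\subseteq W$ with $|X|=k(W)$ and $r(X)=2k(W)$. An optimal set $A$ *exposes* $W$ if some vector vanishes on $A$ but not on all of $W$. Equivalently, $\ell(W)\not\subseteq\ell(A)$.

**Lemma 4.2.** *Let $A$ be optimal and $B=V\setminus A$. Then $K\subseteq\ell(A)$. If $A$ exposes a part $W$, then:*

*(a) $r(W)=2k(W)+1$, and $A\cap W$ is a frame of $W$;*

*(b) for every frame $X$ of $W$, both $(A\setminus W)\cup X$ and $(B\setminus W)\cup X$ are optimal and expose $W$.*

*Proof.* Take an independent set $I\subseteq A$ of size $\nu$. For every part $W$ put $I_W=I\cap W$, $K_W=K\cap\ell(I_W)$ and $d_W=\dim K_W$. The sum of the spaces $\ell(I_W)$ is direct, so $\sum_W d_W\le\dim K$. Moreover,
$$2|I_W|=r(I_W)+d_W\le 2k(W)+1+d_W ,$$
which gives $|I_W|\le k(W)+d_W$. Since $\nu=\dim K+\sum_W k(W)$, summing over all parts shows that
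$$K=\bigoplus_W K_W\subseteq\ell(I),\qquad |I_W|=k(W)+d_W,\qquad r(I_W)=2k(W)+d_W .$$

(a) Suppose that $A$ exposes $W$. As $K\subseteq \ell(A)$, we have
$$2k(W)+d_W=r(I_W)\le r(A\cap W)<r(W)\le 2k(W)+1 .$$
Thus $d_W=0$, the rank $r(W)$ is odd, and $I_W$ is a frame. Also $\ell(A\cap W)\subseteq K+\ell(I_W)\subseteq\ell(I)$. A vertex $i\in(A\cap W)\setminus I$ would therefore satisfy $\ell(A\setminus\{i\})=\ell(A)$, and so $\rho(A\setminus\{i\})=\nu+1$. Hence $A\cap W=I_W$.

(b) Put $A'=(A\setminus W)\cup X$, so that $|A'|=|A|$. Since $d_W=0$, we have $K\subseteq\ell(A\setminus W)$. Thus $\ell(A')$ contains $K+\ell(X)$, which has codimension one in $K+\ell(W)$. It follows that
$$\dim\ell(A')\ge\dim\ell(A\cup W)-1\ge\dim\ell(A).$$
So $A'$ is optimal and both inequalities are equalities. In particular, $A'$ exposes $W$.

Finally, take $y$ vanishing on $A$ and a vertex $i\in S(y)\cap W$. By Lemma 2.2, the set $B\setminus\{i\}$ is optimal and exposes $W$. The statement just proved, applied to this set, gives the assertion about $(B\setminus W)\cup X$. □

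Call a part *exposed* if some optimal set exposes it. For an exposed part $W$ write $y[W]=(y[i])_{i\in W}$, and put
$$Y_W=\{y[W]: y\in K^\perp\}.$$
This space has dimension $r(W)=2k(W)+1$. For a frame $X$, the elements of $Y_W$ vanishing on $X$ form a subspace of dimension one. We fix a generator $p_X$ of it, and extend the notions of value, reach and witness to elements of $Y_W$. Lemma 4.2 gives:

**(∗)** *If $A$ is optimal and $y$ vanishes on $A$ but not on all of the part $W$, then $y\in K^\perp$, the set $A\cap W$ is a frame, and $y[W]$ is a non-zero multiple of $p_{A\cap W}$.*

**Lemma 4.3.** *Let $W$ be an exposed part and let $X,X'$ be its frames. For $i\in S(p_X)$ put $X_i=W\setminus(X\cup\{i\})$. Then:*

*(a) each $X_i$ is a frame, and $p_{X_i}[i]$ is a non-zero multiple of $p_X[i]$; in particular $|W|=2k(W)+1=\dim Y_W$;*

*(b) $p_X$ is a linear combination of the elements $p_{X_i}$, $i\in S(p_X)$;*

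*(c) $\sum_{i\in W}\det\bigl(p_X[i],p_{X'}[i]\bigr)=0$;*

*(d) if $|W|>1$, then for every $j\in W$ there is a frame $X''$ such that $p_{X''}[j]$ has a non-zero first coordinate.*

*Proof.* By Lemma 4.2 and (∗), there are an optimal set $A$ with $A\cap W=X$ and a vector $y$ vanishing on $A$ with $y[W]=p_X$. Put $B=V\setminus A$.

(a) Apply Lemma 2.2 to $y$ and $i$. Then apply (∗) to the resulting vector $y'$ and the optimal set $B\setminus\{i\}$, which meets $W$ in $X_i$.

(b) Choose $\lambda_i$ with $\lambda_ip_{X_i}[i]=p_X[i]$. Then $p_X-\sum_i\lambda_ip_{X_i}$ vanishes on $W\setminus X$. For any fixed $i\in S(p_X)$, it is thus a multiple of $p_{X_i}$ vanishing at $i$. Hence it is zero.

(c) By Lemma 4.2(b) and (∗), some $y'$ vanishes on $(B\setminus W)\cup X'$ and has $y'[W]=p_{X'}$. Outside $W$, the reaches of $y$ and $y'$ are disjoint. Now use (1).

(d) Suppose this fails for $j$. Then, for every frame $X$, every vector orthogonal to $K+\ell(X)$ has $j$-th coordinate zero. This means that
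$$e_j\in K+\ell(X)\quad\text{for every frame }X. \tag{4}$$

If $e_j\in K$, then $r(\{j\})\le1$. Splitting $j$ off from $W$ as a new part does not increase (3), contrary to the choice of $\mathcal W$.

So $K'=K+\langle e_j\rangle$ is larger than $K$. A subset $X\subseteq W$ of size $k(W)$ whose space $\ell(X)$ has dimension $2k(W)$ modulo $K'$ would be a frame violating (4). Apply Theorem 4.1 to the spaces $\ell_i$, $i\in W$, modulo $K'$. We obtain $K''\supseteq K'$ and a partition $\mathcal W'$ of $W$ such that
$$\dim K''-\dim K'+\sum_{W'\in\mathcal W'}\left\lfloor\frac{\dim(K''+\ell(W'))-\dim K''}{2}\right\rfloor\le k(W)-1 .$$
Replace $K$ by $K''$, and the part $W$ by the parts of $\mathcal W'$. The terms of the other parts do not increase, so (3) is still at most $\nu$. This contradicts the maximality of $\dim K$. □

## 5 Main result: the partition

Let $X$ be a frame of an exposed part $W$. We say that $X$ is

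* of *type I* if there is no short vector $y\in K^\perp$ such that $y[W]=p_X$ and $y$ has a witness in $W$;
* of *type II* if all values of $p_X$ have first coordinate zero.

**Lemma 5.1.** *Every exposed part has a frame of type I or of type II.*

*Proof.* If $|W|=1$, then the empty set is a frame, and $p_\emptyset$ consists of a single non-zero value. The frame has type II if the first coordinate of this value is zero, and type I otherwise.

Let $|W|>1$, and suppose that no frame has either type. For $p\in Y_W$, denote by $a(p)\in\mathbb F^W$ the vector of first coordinates of its values. For every frame $X$, the element $p_X$ has a witness, and it equals $y[W]$ for a short vector $y\in K^\perp$. Also $a(p_X)\neq0$. Hence $a(p_X)$ is a multiple of $e_u-e_v$ for a unique pair
$$\varepsilon(X)=\{u,v\}\subseteq W\cup\{\infty\}.$$
Let $H$ be the graph on $W\cup\{\infty\}$ whose edges are the pairs $\varepsilon(X)$. By Lemma 4.3(d), every vertex of $W$ lies in an edge of $H$. In each of the following two cases we construct a trap, contradicting Proposition 3.1.

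*Case 1: $H$ is connected.* The vectors $a(p_X)$ then span $\mathbb F^W$. Since $\dim Y_W=|W|$, the map $a\colon Y_W\to\mathbb F^W$ is bijective and the elements $p_X$ span $Y_W$. So there is a matrix $M'$ indexed by $W$ such that the second coordinates of every $p\in Y_W$ are given by $M'a(p)$. By Lemma 4.3(c), $M'$ is symmetric.

Take the matrix $M'$, the set $U=W\cup\{\infty\}$, and the family of all sets $W\setminus X$, where $X$ is a frame. Property (T1) is the uniqueness of $p_X$ up to a scalar. Property (T2) holds because $p_X$ has a witness, and (T3) is Lemma 4.3(a). This family is a trap.

*Case 2: $H$ has a component $U$ which does not contain $\infty$.* Let $L$ be the span of the vectors $e_s-e_t$, $s,t\in U$. We regard it as a subspace of both $\mathbb F^W$ and $\mathbb F^V$.

Suppose that $\varepsilon(X)=\{u,v\}\subseteq U$. A short vector $y$ with $y[W]=p_X$ has non-zero coordinates at $u$ and $v$, so it is a multiple of $e_u-e_v$. Thus $a(p_X)\in K^\perp$ and $a(p_X)[W]=p_X$. As $U$ is connected, $L\subseteq K^\perp$. So $y\mapsto y[W]$ embeds $L$ into $Y_W$, and these values agree with those computed from the matrix $M[W,W]$.

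Take this matrix, the set $U$, and the family of all sets $W\setminus X$ with $\varepsilon(X)\subseteq U$. The family is non-empty because $U$ contains an edge. Properties (T1) and (T2) hold as in Case 1. By Lemma 4.3(a), property (T3) follows once we show that $\varepsilon(X)\subseteq U$ implies $\varepsilon(X_i)\subseteq U$ for all $i\in S(p_X)$.

By Lemma 4.3(b), write $p_X=\sum_{i\in S(p_X)}\lambda_ip_{X_i}$. Let $J$ be the set of those $i$ with $\varepsilon(X_i)\subseteq U$. The remaining pairs $\varepsilon(X_i)$ are disjoint from $U$. Comparing first coordinates on $U$ gives
$$a(p_X)=\sum_{i\in J}\lambda_i\,a(p_{X_i}),$$
which is an identity in $L$. Applying $y\mapsto y[W]$ yields $p_X=\sum_{i\in J}\lambda_ip_{X_i}$. The right-hand side vanishes on $S(p_X)\setminus J$, and so $J=S(p_X)$. This family is a trap as well. □

*Proof of Theorem 1.2.* For every exposed part $W$, use Lemma 5.1 to fix a frame $X(W)$ together with one of its types. Given an optimal set $A$ with complement $B$, call an exposed part $W$ *settled* if

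* the fixed type is I and $A\cap W=X(W)$, or
* the fixed type is II and $B\cap W=X(W)$.

Choose an optimal set $A$ with as many settled parts as possible.

Every part $W$ exposed by $A$ or by $B$ is settled. Indeed, by Lemma 4.2(b) we may put $X(W)$ on either side of the cut and the rest of $W$ on the other side. The cut stays optimal and nothing changes outside $W$. So an unsettled $W$ would contradict the choice of $A$.

Recall that $|W|=2k(W)+1$ for an exposed part. Hence $A\cap W$ and $B\cap W$ cannot both be frames.

Suppose that a short vector $y$ vanishes on $A$. By Observation 2.1 it has a witness; let $W$ be the part containing it. Then $A$ exposes $W$, so $W$ is settled, and $A\cap W$ is a frame. Therefore the fixed type is I and $A\cap W=X(W)$. By (∗), we have $y\in K^\perp$, and after rescaling $y[W]=p_{X(W)}$. This contradicts the definition of type I.

Suppose next that a short vector $y$ vanishes on $B$. Choose $u$ with $y_u\ne0$, and let $W$ be the part containing $u$. Then $B$ exposes $W$, so $W$ is settled, and $B\cap W$ is a frame. Therefore the fixed type is II and $B\cap W=X(W)$. By (∗), $y[W]$ is a multiple of $p_{X(W)}$. This gives $y_u=0$, a contradiction.

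Thus no short vector has its reach contained in $A$ or in $B$. By Observation 2.1, the partition $V=A\cup B$ is as required, and it has maximum cut-rank. □

*Proof of Theorem 1.1.* Apply Theorem 1.2 to the adjacency matrix of the graph. Its two assumptions say that there are no isolated vertices and no twins. The condition on the columns of $M[A,B]$ says that $A$ is locating-dominating, and the condition on the rows says the same of $B$. □

## 6 Applications

A twin-free graph has at most one isolated vertex, and removing it leaves a twin-free graph. We may apply Theorem 1.1 to the rest and add the isolated vertex to either side, where it is the only undominated vertex. This answers the question of [3] for all twin-free graphs.

**Corollary 6.1.** *The vertex set of every finite twin-free graph can be partitioned into two locating sets.*

The partition in Theorem 1.1 serves all weight functions at once.

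**Corollary 6.2.** *Every finite twin-free graph without isolated vertices has two locating-dominating sets such that, for any non-negative vertex weights, one of them has at most half of the total weight.*

For unit weights this is the bound $n/2$ conjectured in [9].

Theorem 1.2 also covers edge-coloured graphs, where a vertex is located by its neighbours together with the colours of the edges leading to them. It suffices to encode the colours by distinct non-zero rationals. We use this freedom to pass to infinite graphs.

**Corollary 6.3.** *The vertex set of every locally finite twin-free graph $G$ without isolated vertices can be partitioned into two locating-dominating sets.*

*Proof.* The short vectors of $G$ have finite reaches, and we need a 2-colouring of the vertices in which no such reach is monochromatic. By compactness, it suffices to consider the vectors $e_u-e_v$ with $u,v\in T\cup\{\infty\}$, for a finite set $T$ of vertices.

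Let $V'$ consist of $T$, all neighbours of vertices of $T$, and three new elements. Define a symmetric rational matrix on $V'$ with zero diagonal as follows. A pair meeting $T$ gets the entry $1$ if it is an edge of $G$, and $0$ otherwise. The pairs inside $V'\setminus T$ get pairwise distinct entries outside $\{0,1\}$.

The vectors under consideration have the same reaches and witnesses as in $G$. Every other short vector has a witness among the three new elements. Now apply Theorem 1.2. □

## 7 Concluding remarks

**1.** Symmetry is essential in Theorem 1.2. The adjacency matrix of the directed triangle satisfies both assumptions. However, in every bipartition into non-empty sets, the matrix $M[A,B]$ has a zero row or a zero column.

**2.** A single pair of twins can destroy Theorem 1.1. In the path on three vertices, both leaves must be separated from the centre, and then they are not distinguished. Also, two sets cannot be replaced by three, since the closed neighbourhood of a leaf must meet each of them.

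**3.** Our proof gives no control over the sizes of the two sides. It would be interesting to decide which twin-free graphs admit a partition into two locating-dominating sets whose sizes differ by at most one.
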